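\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\e{\varepsilon}
\def\ph{\varphi}
\def\la{\lambda}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\cM{\mathcal M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Optimal lower bounds under compact perturbations]{Optimal lower bounds for semilinear evolution equations with compact nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of the growth of a $C_0$-semigroup survives compact nonlinear perturbations. On any Banach space and for a prevalent set of initial values, solutions subject to an a priori bound grow at least at the rate given by the essential growth bound, up to an arbitrary factor tending to zero. The exponent is optimal, and it improves the resolvent bounds of M\"uller, Schnaubelt and Tomilov. On separable spaces we characterize all functions which are lower bounds for every compact nonlinearity. On Hilbert spaces, if the essential growth bound is finite, any other function is already defeated by a linear self-adjoint compact damping.
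\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We ask how slowly the mild solutions of
\begin{equation}\label{eq}
x'(t)=Ax(t)+K(t,x(t)),\quad t\ge0,\qquad x(0)=x_0\in X,
\end{equation}
can grow, where $A$ generates a $C_0$-semigroup $(T(t))_{t\ge0}$ on a Banach space $X$ and $K$ is compact in the space variable. A compact term acts essentially in finitely many directions, so it should not offset an expansion in infinitely many. Our aim is to find the exact form of this principle.

Sol\`a-Morales proved that essential spectrum of $A$ in the open right half-plane forces unbounded solutions for a residual set of data; see the account in \cite[Section 1]{MST}. The closest earlier work, and our starting point, is the paper \cite{MST} of M\"uller, Schnaubelt and Tomilov. They assume that the data in a ball have global solutions which are uniformly bounded on bounded time intervals. Given a function $a$ decreasing to $0$, they find a dense set of data in the ball with $\|x(t)\|\ge a(t)e^{\omega t}$ for large $t$ \cite[Theorems 1.1 and 7.6, Corollary 7.9]{MST}. Their exponents $\omega$ come from approximate eigenvectors of $A$, and so do not exceed the abscissa $s_0(A)$ of uniform boundedness of the resolvent. The essential growth bound $\omega_e=\omega_e(T)$ appears in \cite[Corollary 7.5]{MST}, but only along a sequence of times depending on the solution.

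For $K=0$ there is an extensive theory of large orbits, see \cite[Chapter V]{Muller} and \cite{Neerven}. M\"uller and Vr\v sovsk\'y \cite{MV} used Ball's plank theorems to bound orbits from below by $a_n\|T^n\|$, with $(a_n)\in\ell^1$, or $(a_n)\in\ell^2$ on Hilbert spaces. Aug\'e \cite{Auge} studied the role of the geometry of $X$. He also showed, for separable $X$ and $a_n\to0$, that outside a Haar null set such a bound holds for infinitely many $n$.

We make the following assumption on the nonlinearity. It covers both the nonlinear and the linear perturbations of \cite{MST}.
\begin{itemize}
\item[(K)] Each map $K(t,\cdot):X\to X$ is compact and each map $K(\cdot,x)$ is strongly measurable. For every $r>0$ there is $h_r\in L^1_{\rm loc}([0,\infty))$ such that $\|K(t,x)\|\le h_r(t)$ whenever $\|x\|\le r$.
\end{itemize}
Neither uniqueness nor global existence is assumed. Instead, we fix an arbitrary non-decreasing function $R:[0,\infty)\to(0,\infty)$, the \emph{ceiling}. We say that $x_0$ \emph{obeys a function $\ph$ from $t_0$ on} if every solution of \eqref{eq} satisfies
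\begin{equation}\label{obey}
\|x(t)\|\ge\ph(t)\qquad\text{or}\qquad \sup_{0\le s\le t}\|x(s)\|>R(t)
\end{equation}
at every time $t\ge t_0$ at which it is defined. If this is true for some $t_0$, then $x_0$ \emph{eventually obeys} $\ph$.

For the solutions considered in \cite{MST} one can choose $R$ so that the second alternative in \eqref{obey} never occurs. Similarly, suppose that solutions are bounded on bounded sets of pairs $(t,x_0)$, as happens if $K$ grows linearly. If $R(t)$ dominates their norms on $[0,t]$ for $\|x_0\|\le t$, then the second alternative is void for $t\ge\|x_0\|$. In general it cannot be omitted, see Subsection~\ref{ceiling}.

Our first result gives the optimal exponent. Prevalence, recalled in Section~\ref{prelim}, is a translation invariant notion of ``almost every'' which implies density.

\begin{theorem}\label{thmA}
Let $X$ be a Banach space, $\omega_e>-\infty$, and let $K$ satisfy {\rm(K)}. Let $a:[0,\infty)\to[0,\infty)$ be non-increasing with $a(t)\to0$ as $t\to\infty$. Then the following holds for every ceiling.
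\begin{itemize}
\item[(i)] The set of $x_0$ which eventually obey $a(t)e^{\omega_et}$ is prevalent.
\item[(ii)] If $a(t_0)<r$, then every open ball of radius $r$ contains a vector which obeys $a(t)e^{\omega_et}$ from $t_0$ on.
\end{itemize}
\end{theorem}

This improves the main theorem of \cite{MST} in the following ways.
\begin{itemize}
\item[(1)] The exponent $\omega_e$ is the best possible for every semigroup. It can be positive while $s_0(A)<0$. (On Hilbert spaces this exponent can also be reached by combining the method of \cite{MST} with the Gearhart--Pr\"uss theorem.)
\item[(2)] The bound holds for a prevalent set of data, not only a dense one.
\item[(3)] The condition $a(t_0)<r$ is optimal. It replaces the condition $a(t_0)<r/(2\limsup_{t\to0}\|T(t)\|)$.
\end{itemize}

Theorem~\ref{thmA} still misses all growth beyond the exponential one, and one would like to know \emph{every} lower bound that survives compact perturbations. Call a continuous function $\ph:[0,\infty)\to(0,\infty)$ a \emph{rate}. For a bounded sequence $u=(u_n)$ in $X$, define its \emph{essential orbit} by
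\[
\psi_u(t)=\inf_{y\in X}\,\liminf_{n\to\infty}\|T(t)u_n-y\|,\qquad t\ge0 .
\]
The next dichotomy is the main result of the paper.

\begin{theorem}\label{thmB}
Let $X$ be a separable Banach space and let $\ph$ be a rate.
\begin{itemize}
\item[(a)] Assume that $\ph(t)=o(\psi_u(t))$ as $t\to\infty$ for some bounded sequence $u$. Then for every $K$ satisfying {\rm(K)} and every ceiling, the set of $x_0$ which eventually obey $\ph$ is prevalent.
\item[(b)] Assume that there is no such sequence. Then there is a continuous $K$ satisfying {\rm(K)} for which \eqref{eq} has unique global solutions, bounded on bounded sets of pairs $(t,x_0)$, and
\begin{equation}\label{defeat}
\liminf_{t\to\infty}\frac{\|x(t)\|}{\ph(t)}=0\qquad\text{for every }x_0\in X .
\end{equation}
If $\ph(t)\to\infty$, then $K$ can be chosen independent of $t$.
\item[(c)] If $X$ is a Hilbert space and $\omega_e>-\infty$, then $K$ in {\rm(b)} can be chosen to be a compact self-adjoint linear operator $K\le0$, independent of $t$.
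\end{itemize}
\end{theorem}

Part (a) does not need separability. On reflexive spaces its assumption says that $\ph(t)=o(\liminf_n\|T(t)u_n\|)$ for some weakly null sequence, and on Hilbert spaces we restate it in terms of Gramians (Proposition~\ref{gram}). In the setting of (c), a rate that survives all linear stationary compact dampings survives all nonlinear time-dependent compact perturbations.

The rates in (a) are necessarily $o(\|T(t)\|_\chi)$, where $\|\cdot\|_\chi$ is the Hausdorff measure of non-compactness. In the other direction we have a nonlinear counterpart of the plank estimates. Recall that every Banach space has Rademacher type $1$ and Hilbert spaces have type $2$.

\begin{theorem}\label{thmC}
Let $X$ have type $p\in[1,2]$, let $\delta>0$, and let $a:[0,\infty)\to[0,\infty)$ be non-increasing with $\int_0^\infty a^p<\infty$. Then for every $K$ satisfying {\rm(K)} and every ceiling, the set of $x_0$ which eventually obey $a(t)\|T(t+\delta)\|_\chi$ is prevalent.
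\end{theorem}

For groups one may take $\delta=0$. The condition on $a$ is sharp for each $p$, see Example~\ref{sharp}.

As in \cite{MST}, we use that $x(t)-T(t)x_0$ stays in a compact set on bounded time intervals, and we build the initial value as a series whose $k$th term takes care of the $k$th interval. The difference is that the terms are drawn at random from large separated sets. This makes the estimates invariant under translations and removes the need for eigenvectors of $A$.

Sections~\ref{prelim} and \ref{warm} contain the tools and some limiting examples. The lower bounds are proved in Section~\ref{lower}, and their converses in Sections~\ref{banach} and \ref{hilbert}. Section~\ref{local} settles a question on local instability raised in \cite{MST}, and Section~\ref{wave} treats wave equations. Two auxiliary proofs are given in the appendix.

Throughout, Banach spaces are complex and infinite-dimensional, and compact sets are non-empty. A map is compact if it is continuous and takes bounded sets to precompact ones. We put $M=\sup_{0\le t\le1}\|T(t)\|$. The semigroup generated by an operator $B$ is also written $e^{tB}$, and $\omega_0$ denotes the growth bound.

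\section{Preliminaries: non-compactness and prevalence}\label{prelim}

\subsection{Measures of non-compactness}
For a bounded operator $S$ let
\[
\|S\|_\chi=\inf_{C}\,\sup_{\|x\|\le1}\dist(Sx,C),
\]
where $C$ runs over the compact subsets of $X$. This seminorm is submultiplicative and equivalent to the seminorm $\|\cdot\|_\mu$ used in \cite{MST}, see \cite{LS}. On Hilbert spaces it equals the essential norm $\|\cdot\|_e$. By Nussbaum's formula (see \cite[Section 2]{MST}),
\[
\omega_e=\lim_{t\to\infty}t^{-1}\log\|T(t)\|_\chi,
\]
and $e^{\omega_e}$ is the essential spectral radius of $T(1)$.

If $C$ is compact, then so is $C^+=\{T(s)c:0\le s\le1,\ c\in C\}$, and
\begin{equation}\label{step}
\dist(T(t')x,C^+)\le M\dist(T(t)x,C),\qquad t\le t'\le t+1 .
\end{equation}

\subsection{Essential orbits}
Passing to convergent subsequences of nearest points, one sees that
\begin{equation}\label{psiC}
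\psi_u(t)=\inf_{C\text{ compact}}\,\liminf_{n\to\infty}\dist(T(t)u_n,C).
\end{equation}
Hence $\psi_u(t)\le\|T(t)\|_\chi\sup_n\|u_n\|$, and $\psi_u(t)$ does not change if a compact operator is added to $T(t)$. It also does not change if $u$ is translated, and it does not decrease if $u$ is replaced by a subsequence. So on reflexive spaces it suffices to consider weakly null sequences. For these, weak lower semicontinuity of the norm gives
\[
\tfrac12\liminf_n\|T(t)u_n\|\le\psi_u(t)\le\liminf_n\|T(t)u_n\|,
\]
and on Hilbert spaces the second inequality is an equality.

The next result takes the place of the admissibility theorem of \cite{MST}. It is proved in the appendix.

\begin{theorem}\label{orbit}
Let $\omega_e>-\infty$ and $0<q<1$. There is a sequence $u=(u_n)$ in the closed unit ball such that
\[
\liminf_{n\to\infty}\,\min_{0\le t\le\tau}e^{-\omega_et}\dist(T(t)u_n,C)\ge q
\]
for every $\tau>0$ and every compact $C$. In particular, $\psi_u(t)\ge qe^{\omega_et}$ for all $t\ge0$.
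\end{theorem}

\subsection{Prevalence}
A set $N\subset X$ is \emph{shy} if it lies in a Borel set $N'$ for which there is a random vector $\xi$, with values in a compact set, such that $\PP(w+\xi\in N')=0$ for all $w\in X$. Complements of shy sets are called \emph{prevalent}. Prevalent sets are dense and stable under countable intersections \cite{HSY}. In separable spaces, shy sets are Haar null in the sense of Christensen.

\subsection{Mild solutions}
A \emph{solution} of \eqref{eq} on an interval starting at $0$ is a continuous function satisfying
\[
x(t)=T(t)x_0+\int_0^tT(t-s)K(s,x(s))\,ds
\]
there. The following lemma extends \cite[Corollary 7.3]{MST}. Its proof, which uses an idea from \cite{Heinz}, is also in the appendix.

\begin{lemma}\label{duh}
Assume {\rm(K)} and let $\tau,r>0$. There is a compact set $D(\tau,r)$ which contains $T(t)x(0)-x(t)$ whenever $t\le\tau$ and $x$ is a solution on $[0,t]$ bounded in norm by $r$.
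\end{lemma}

In particular, $e^{t(A+K)}-T(t)$ is compact if $K$ is a compact linear operator.

\section{Warm-up: what can be expected}\label{warm}

\subsection{The exponent and the constant are optimal}
Let $\omega>\omega_e$. By \cite[Theorem V.3.1]{EN} there is a finite-rank projection $P$ commuting with the semigroup such that $\|T(t)(I-P)\|=O(e^{\omega t})$. Then
\[
e^{t(A-cP)}=e^{-ct}T(t)P+T(t)(I-P)
\]
has norm $O(e^{\omega t})$ for large $c$. So $\omega_e$ cannot be increased in Theorem~\ref{thmA}. The case $A=0$, $K=0$, $R\equiv r$ shows that the condition $a(t_0)<r$ cannot be relaxed.

\subsection{The resolvent does not suffice}
On $L^1(1,\infty)\cap L^2(1,\infty)$ let $(T(t)f)(s)=e^{3t/4}f(se^t)$. Here $s(A)=s_0(A)=-1/4$ and $\omega_0(T)=1/4$, where $s(A)$ is the spectral bound; see \cite[Section 5.1]{ABHN}. Since $\omega_0(T)=\max\{s(A),\omega_e\}$, we have $\omega_e=1/4$. Resolvent estimates thus give only decaying lower bounds, whereas Theorem~\ref{thmA} gives exponential growth.

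\subsection{Prevalent, but not residual}
The left shift semigroup on the space $L^2((0,\infty),e^{-2s}ds)$ has $\omega_e=1$ and is hypercyclic, cf.\ \cite[Section 3.2]{MST}. Hence the prevalent set in Theorem~\ref{thmA} can be meagre, even for $K=0$.

\subsection{Global existence does not suffice}\label{ceiling}
Let $X=\CC\oplus\ell^2$, $A=0$, and let $\e_n>0$ be arbitrary. We construct a continuous $K$, locally Lipschitz in $x$ and satisfying (K), such that all solutions are global and $\|x(n)\|\le3\e_n$ for all $n\in\NN$ and all $x_0$. Multiplying the solutions by $e^t$, one gets the same with $A=I$, where $\omega_e=1$. So the second alternative in \eqref{obey} is needed.

Fix $n$. Take continuous functions $\la_1,\la_2\ge0$, supported in the interiors of the first and of the second half of $[n-1,n]$, with integrals $\pi$ and $\e_n^{-2}$. Let $g:[0,\infty)\to[0,1]$ be Lipschitz, equal to $0$ on $[0,\e_n]$ and to $1$ on $[2\e_n,\infty)$. Let $H(\sigma)$ be the diagonal finite-rank operator on $\ell^2$ with entries $\min\{1,(\sigma-k)_+\}$, $k\in\NN$. Writing $x=(\zeta,y)$ and $\sigma=\re\zeta$, consider on $[n-1,n]$ the system
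\[
\zeta'=\la_1(1+\sigma^2)g(\|y\|)-\la_2|\zeta|^2\zeta,\qquad
y'=-\la_1(1+\sigma^2)g(\|y\|)H(\sigma)y .
\]
In the first half of the interval, $\|y\|$ does not increase and
\[
y(t)=\exp\Bigl(-\int_{\sigma(n-1)}^{\sigma(t)}H(s)\,ds\Bigr)y(n-1).
\]
If $\sigma$ were unbounded, then $y$ would tend to $0$. But $\sigma$ stops moving once $\|y\|\le\e_n$. Hence there is no blow-up. Since $(\arctan\sigma)'=\la_1g(\|y\|)$ has integral less than $\pi$, the norm of $y$ falls below $2\e_n$. In the second half, $y$ is constant, and $(|\zeta|^{-2})'=2\la_2$ unless $\zeta=0$. Thus $|\zeta(n)|\le\e_n$.

\section{Growth and instability: lower bounds}\label{lower}

We work with a finitary version of the assumption in Theorem~\ref{thmB}(a). A rate $\ph$ is called \emph{sustainable} if for every $r>0$ there is $s\ge0$ with the following property: for every finite set $I\subset[s,\infty)$ and every compact set $C$ there is $v\in X$ such that
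\begin{equation}\label{sust}
\|v\|\le r\qquad\text{and}\qquad\dist(T(t)v,C)\ge\ph(t)\quad\text{for all }t\in I .
\end{equation}
By scaling $v$ and $C$, positive multiples of sustainable rates are sustainable.

\begin{lemma}\label{ES}
If a rate satisfies $\ph=o(\psi_u)$ for a bounded sequence $u$, then it is sustainable.
\end{lemma}

\begin{proof}
We may assume that $\|u_n\|\le1$. Choose $s$ with $2\ph\le r\psi_u$ on $[s,\infty)$. By \eqref{psiC}, the vector $v=ru_n$ satisfies \eqref{sust} for large $n$.
\end{proof}

The next observation is all the geometry we need.

\begin{lemma}\label{count}
Let $C$ be compact and $d>0$. There is $L\in\NN$ such that every family of vectors with mutual distances at least $5d$ has at most $L$ members $y$ with $\dist(y,C)\le d$.
\end{lemma}

\begin{proof}
Cover $C$ by $L$ balls of radius $d$. Each of the concentric closed balls of radius $2d$ contains at most one member of the family.
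\end{proof}

\begin{proposition}\label{random}
Let $\ph$ be sustainable and $\e>0$. There are times $0<s_1<s_2<\dots$ tending to $\infty$ with the following property. Given compact sets $C_k$, $k\in\NN$, put
\[
N_k=\{x\in X:\ \dist(T(t)x,C_k)\le k\ph(t)\text{ for some }t\in[s_k,s_{k+1}]\}.
\]
Then there is a random vector $\xi$ with values in a compact set such that $\|\xi\|\le\e$ and
\[
\PP(w+\xi\in N_k)\le2^{-k-1}\qquad\text{for all }w\in X,\ k\in\NN .
\]
\end{proposition}

\begin{proof}
Put $d_k=2Mk\ph$. Choose $s_k$ according to the definition of sustainability, for the rate $5d_k$ and $r=2^{-k}\e$. We may increase these times so that $s_1>0$ and $s_{k+1}\ge s_k+1$. The sets $N_k$ are closed.

Fix $k$. As $\ph$ is continuous and positive, there is a finite set $I\subset[s_k,s_{k+1}]$ such that for each $t\in[s_k,s_{k+1}]$ some $t'\in I\cap[t,t+1]$ satisfies $\ph(t)\le2\ph(t')$. By \eqref{step},
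\begin{equation}\label{grid}
x\in N_k\quad\Longrightarrow\quad\dist(T(t)x,C_k^+)\le d_k(t)\text{ for some }t\in I .
\end{equation}
We apply \eqref{sust} repeatedly, letting $C$ consist of $0$ and the images under $T(t)$, $t\in I$, of the vectors already chosen. This gives $v_1,v_2,\dots$ with
\[
\|v_j\|\le2^{-k}\e,\qquad\|T(t)(v_i-v_j)\|\ge5d_k(t)\quad(i\ne j,\ t\in I).
\]
For each $w$ the vectors $T(t)(w+v_j)$ have the same mutual distances as the vectors $T(t)v_j$. By \eqref{grid} and Lemma~\ref{count}, there is a number $L_k\in\NN$, \emph{independent of $w$}, such that $w+v_j\in N_k$ for at most $L_k$ indices $j$. Let $\xi_k$ be uniformly distributed on the first $2^{k+1}L_k$ vectors $v_j$. Then $\PP(w+\xi_k\in N_k)\le2^{-k-1}$ for all $w$.

Take the $\xi_k$ independent and set $\xi=\sum_k\xi_k$. Then $\|\xi\|\le\e$, and $\xi$ takes values in a continuous image of a product of finite sets. The estimate follows by conditioning on $\xi-\xi_k$.
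\end{proof}

\begin{theorem}\label{prev}
Let $\ph$ be sustainable and let $K$ satisfy {\rm(K)}. Then, for every ceiling, the set of $x_0$ which eventually obey $\ph$ is prevalent.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{random} with the compact sets
\begin{equation}\label{Ck}
C_k=D(s_{k+1},R(s_{k+1}))
\end{equation}
from Lemma~\ref{duh}. Let $x_0\notin N_k$ and $t\in[s_k,s_{k+1}]$. If a solution is bounded by $R(t)$ on $[0,t]$, then
\begin{equation}\label{key}
\|x(t)\|\ge\dist(T(t)x_0,C_k)>k\ph(t).
\end{equation}
So every vector outside the Borel set $N=\bigcap_m\bigcup_{k\ge m}N_k$ eventually obeys $\ph$. By the Borel--Cantelli lemma, $\PP(w+\xi\in N)=0$ for all $w$.
\end{proof}

Together with Lemma~\ref{ES}, this proves Theorem~\ref{thmB}(a). Proposition~\ref{random} also gives the converse of that lemma.

\begin{corollary}\label{SE}
On a separable space, a rate $\ph$ is sustainable if and only if $\ph=o(\psi_u)$ for some bounded sequence $u$.
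\end{corollary}

\begin{proof}
Let $\ph$ be sustainable and let $(e_i)$ be dense in $X$. Fix $n$, and use Proposition~\ref{random} with $\e=1$ and $C_k=\{e_1,\dots,e_n\}$ for all $k$. The times $s_k$ do not depend on $n$. Since $\sum_k2^{-k-1}<1$, some value $u_n$ of $\xi$ lies in no $N_k$. Thus $\|T(t)u_n-e_i\|>k\ph(t)$ for $i\le n$ and $t\in[s_k,s_{k+1}]$. It follows that $\psi_u\ge k\ph$ on $[s_k,s_{k+1}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Choose a rate $\tilde a\ge a$ tending to $0$. By Theorem~\ref{orbit} and Lemma~\ref{ES}, the rate $\ph(t)=\tilde a(t)e^{\omega_et}$ is sustainable. Theorem~\ref{prev} gives (i).

For (ii), let $y$ be the centre of the ball. Choose $\rho\in(a(t_0),r)$ and $\e\in(0,r-\rho)$. Take $s_k$, $N_k$ and $\xi$ from Proposition~\ref{random} for the sets \eqref{Ck}, and let $\Xi$ be a compact set containing the values of $\xi$. The set
\[
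C=\{d-T(t)(y+z):\ d\in D(s_1,R(s_1)),\ z\in\Xi,\ 0\le t\le s_1\}
\]
is compact. Theorem~\ref{orbit} provides $v$ with $\|v\|\le\rho$ and
\[
\dist(T(t)v,C)\ge a(t_0)e^{\omega_et},\qquad0\le t\le s_1 .
\]
The estimate in Proposition~\ref{random} holds for $w=y+v$. So there is a value $z$ of $\xi$ such that $x_0=y+v+z$ lies in no $N_k$. Clearly $\|x_0-y\|<r$.

Let $x$ be a solution starting at $x_0$ and bounded by $R(t)$ on $[0,t]$. If $t\ge s_1$, then \eqref{key} applies. If $t_0\le t\le s_1$, then $x(t)\in T(t)v-C$, and so $\|x(t)\|\ge a(t_0)e^{\omega_et}\ge a(t)e^{\omega_et}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By assumption there is $\kappa$ such that $\EE\|\sum\epsilon_nx_n\|^p\le\kappa\sum\|x_n\|^p$ for all finite families $(x_n)$ and independent random signs $\epsilon_n$. We may assume that $a>0$ and that no $T(t)$ is compact. By submultiplicativity we may also assume that $h:=\delta/2\le1$. For $n\ge2$ put
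\[
a_n=a((n-2)h),\qquad b_n=a_n\|T(nh)\|_\chi .
\]
Then $\sum a_n^p<\infty$ and $b_{n+1}\le Mb_n$. Let $\ph$ be the rate with $\ph((n-1)h)=b_n$ which is affine between these points and constant on $[0,h]$. For $n\ge2$ and $t\in[(n-1)h,nh]$ we have
\begin{equation}\label{interp}
a(t)\|T(t+\delta)\|_\chi\le Mb_{n+1}\le M^2\ph(t),\qquad\ph(t)\le Mb_n .
\end{equation}
By Theorem~\ref{prev} it suffices to show that $\ph/M^2$, and hence $M^2\ph$, is sustainable.

Given $r>0$, choose $n_0\ge3$ with $6^p\kappa\sum_{n\ge n_0}a_n^p\le r^p/2$. Let $n_1\ge n_0$ and let $C$ be compact. By the definition of $\|\cdot\|_\chi$, for each $n$ we can choose inductively vectors $v_{n,1},v_{n,2},\dots$ with
\[
\|v_{n,j}\|\le6a_n,\qquad\|T(nh)(v_{n,i}-v_{n,j})\|\ge5b_n\quad(i\ne j).
\]
Let $v=\sum_{n=n_0}^{n_1}\epsilon_nv_{n,J_n}$, where $J_n$ is uniform on $\{1,\dots,l_n\}$ and all $\epsilon_n$ and $J_n$ are independent. Conditioning on all variables except $J_n$ and using Lemma~\ref{count}, we obtain
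\[
\PP\bigl(\dist(T(nh)v,C^+)\le b_n\bigr)\le2^{-n}
\]
if $l_n$ is large. Also $\EE\|v\|^p\le r^p/2$, so that $\PP(\|v\|>r)\le1/2$. These probabilities add up to at most $3/4$. Hence some value $v$ satisfies $\|v\|\le r$ and $\dist(T(nh)v,C^+)>b_n$ for $n_0\le n\le n_1$. By \eqref{step} and \eqref{interp}, $\dist(T(t)v,C)\ge\ph(t)/M^2$ for all $t\in[n_0h,n_1h]$. As $n_1$ is arbitrary, the claim follows.
\end{proof}

\begin{example}\label{sharp}
Let $1\le p\le2$, and let $T$ be the left shift on the space $X=L^p((0,\infty),(1+s)^{-2p}ds)$, which has type $p$. Then $\|T(t)\|=(1+t)^2$. Testing on disjointly supported functions concentrated just to the right of $t$ gives $\|T(t)\|_\chi\ge\frac12(1+t)^2$. For $f\in X$,
\[
\int_0^\infty\frac{\|T(t)f\|^p}{(1+t)^{2p}}\,dt
=\int_0^\infty|f(s)|^p\int_0^s\frac{dt}{(1+t)^{2p}(1+s-t)^{2p}}\,ds\le c_p\|f\|^p .
\]
So if one orbit eventually dominates $a(t)\|T(t+\delta)\|_\chi$, then $\int_0^\infty a^p<\infty$.
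\end{example}

\section{Optimal perturbations on Banach spaces}\label{banach}

We turn to Theorem~\ref{thmB}(b). The estimate \eqref{key} loses only a compact set, and we show first that a compact feedback can realize this loss. The construction uses Schauder's projection and needs no approximation property of $X$.

\begin{proposition}\label{feedback}
Let $0=\tau_0<\tau_1<\dots$ tend to $\infty$, let $C_n$ be compact, and let $\e_n>0$. There is a continuous map $K:\RR\times X\to X$ vanishing for $t\le0$ with the following properties.
\begin{itemize}
\item[(i)] On each strip $[0,\tau]\times X$ it is Lipschitz in $x$ and has precompact range.
\item[(ii)] For all $\theta\in\RR$ and $x_0\in X$, the solution of $x'=Ax+K(t,x)$, $x(\theta)=x_0$, satisfies
\[
\|x(\tau_n)\|\le\dist(T(\tau_n-\theta)x_0,C_n)+\e_n\qquad\text{whenever }\tau_{n-1}\ge\theta .
\]
\end{itemize}
\end{proposition}

\begin{proof}
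By (i), solutions will be unique and global. Suppose that $K$ has been defined for $t\le\tau_{n-1}$, has precompact range there, and vanishes at $t=\tau_{n-1}$. Closed convex hulls of compact sets are compact. So there is a compact set $D$ containing all integrals $\int_\theta^{\tau_{n-1}}T(\tau_n-s)K(s,x(s))\,ds$ with $\theta\le\tau_{n-1}$ and $x$ continuous. Let $Q$ be the closed convex hull of $C_n+D$, and put $\e=\e_n/4$.

Take an $\e$-net $q_1,\dots,q_m$ in $Q$ and set
\[
w_i(z)=\bigl(\e+\min\nolimits_j\|z-q_j\|-\|z-q_i\|\bigr)_+,\qquad\Pi(z)=\frac{\sum_iw_i(z)q_i}{\sum_iw_i(z)} .
\]
The $w_i$ are bounded and Lipschitz, and $\sum_iw_i\ge\e$. Thus $\Pi:X\to Q$ is Lipschitz, and $\|z-\Pi(z)\|\le\dist(z,Q)+2\e$.

Choose $\sigma\in(\tau_{n-1},\tau_n)$ such that $\|T(\tau_n-t)q-q\|\le\e$ for $q\in Q$ and $t\in[\sigma,\tau_n]$. Let $\la$ be a non-decreasing $C^1$ function on $[\tau_{n-1},\tau_n]$ with $\la=1$ on $[\tau_{n-1},\sigma]$, $\la'(\tau_n)=0$ and $\e\la(\tau_n)\ge\max_{q\in Q}\|q\|$. On this interval define
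\[
K(t,x)=-\frac{\la'(t)}{\la(t)^2}\,\Pi\bigl(\la(t)T(\tau_n-t)x\bigr).
\]
This continuous extension satisfies (i) and vanishes at $t=\tau_n$.

Let $x$ be as in (ii). The formula for mild solutions shows that the function $z(t)=\la(t)T(\tau_n-t)x(t)$ is $C^1$ on $[\tau_{n-1},\tau_n]$, with
\[
z'=\frac{\la'}{\la}\bigl(z-T(\tau_n-t)\Pi(z)\bigr).
\]
Put $f=\dist(z,Q)+3\e$. Then $\|z'\|\le(\la'/\la)f$, and Gronwall's inequality yields $f(\tau_n)\le\la(\tau_n)f(\tau_{n-1})$. Since $z(\tau_{n-1})\in T(\tau_n-\theta)x_0+D$, we conclude that
\[
\|x(\tau_n)\|\le\frac{f(\tau_n)+\max_{q\in Q}\|q\|}{\la(\tau_n)}\le f(\tau_{n-1})+\e\le\dist(T(\tau_n-\theta)x_0,C_n)+4\e.\qedhere
\]
\end{proof}

\begin{proposition}\label{shift}
Let $X$ be separable and let the rate $\ph$ not be sustainable. There is a map $K$ as in Proposition~\ref{feedback} such that, for every $\theta\in\RR$, the solutions of $x'=Ax+K(t+\theta,x)$, $x(0)=x_0$, satisfy \eqref{defeat}.
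\end{proposition}

\begin{proof}
There are $r>0$, finite sets $I_k\subset[k,\infty)$ and compact sets $B_k$ such that, for each $k\in\NN$, every $v$ with $\|v\|\le r$ satisfies $\dist(T(t)v,B_k)<\ph(t)$ for some $t\in I_k$. Let $(e_i)$ be dense in $X$ and put
\[
B_k'=\{T(t)e_i+\eta b:\ t\in I_k,\ i\le k,\ 0\le\eta\le1,\ b\in B_k\}.
\]
Given $x_0\in X$ and $\eta\in(0,1]$, write $x_0=e_i+\eta v$ with $\|v\|\le r$. For each $k\ge i$ we then find $t_k\in I_k$ with
\begin{equation}\label{tk}
\dist(T(t_k)x_0,B_k')<\eta\ph(t_k).
\end{equation}

Subdividing each interval $[j,j+1]$ finely enough, we obtain times $\tau_n$ such that $\tau_n-\tau_{n-1}\le1$ and $\ph(t)\le2\ph(t')$ whenever $t,t'\in[0,2\tau_n]$ and $|t-t'|\le\tau_n-\tau_{n-1}$. Let $K$ be given by Proposition~\ref{feedback} for
\[
C_n=\bigcup_{k\le2\tau_n+1}(B_k')^+,\qquad\e_n=\frac1n\min_{[0,2\tau_n]}\ph .
\]
Fix $\theta$, $x_0$ and $\eta$. For large $k$ let $n$ be determined by $\tau_{n-1}<t_k+\theta\le\tau_n$, and put $t'=\tau_n-\theta$. Then $\tau_{n-1}\ge\theta$, $k\le t_k\le t'\le2\tau_n$ and $t'-t_k\le\tau_n-\tau_{n-1}$. Proposition~\ref{feedback}, \eqref{step} and \eqref{tk} show that the solution of the shifted equation satisfies
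\[
\|x(t')\|\le\dist(T(t')x_0,C_n)+\e_n\le M\eta\ph(t_k)+\e_n\le(2M\eta+1/n)\ph(t').
\]
It remains to let $k\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}{\rm(b)}]
By Corollary~\ref{SE}, $\ph$ is not sustainable. Proposition~\ref{shift} with $\theta=0$ gives the first assertion.

Now let $\ph(t)\to\infty$. We use one coordinate as a slow clock. As $D(A^*)$ is weak$^*$ dense, there are $e\in D(A)$ and $\ell\in D(A^*)$ with $\langle e,\ell\rangle=1$. Put $P=\langle\cdot,\ell\rangle e$ and $Y=\ker\ell$. On $D(A)$ we have $(I-P)A(I-P)=A+F$ for a bounded finite-rank operator $F$. The semigroup generated by $A+F$ has the form $I\oplus T_Y(t)$ on $X=\CC e\oplus Y$, and it differs from $T(t)$ by compact operators. Hence, for a bounded sequence $u$ in $Y$, the essential orbit with respect to $T_Y$ is at most $\|I-P\|\psi_u$. By Corollary~\ref{SE}, $\ph$ is not sustainable for $T_Y$. Let $K_Y:\RR\times Y\to Y$ be given by Proposition~\ref{shift} for this semigroup, and let $A_Y$ be its generator.

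Choose a $C^1$ diffeomorphism $\gamma$ of $\RR$ with $0<\gamma'\le1$ and $\gamma(t)=o(\ph(t))$ as $t\to\infty$. For $x=\zeta e+y$ with $y\in Y$, set $\vartheta(x)=\gamma^{-1}(\re\zeta)$ and
\[
K(x)=Fx+\gamma'(\vartheta(x))e+K_Y(\vartheta(x),y).
\]
This map is compact, and \eqref{eq} is equivalent to the system
\[
\zeta'=\gamma'(\vartheta(x)),\qquad y'=A_Yy+K_Y(\vartheta(x),y).
\]
The first equation gives $\vartheta(x(t))=t+\theta$ with $\theta=\vartheta(x_0)$. So solutions are unique, global, and bounded on bounded sets of pairs $(t,x_0)$. Finally, $\zeta(t)=o(\ph(t))$, and $\liminf_{t\to\infty}\|y(t)\|/\ph(t)=0$ by Proposition~\ref{shift}.
\end{proof}

\begin{remark}
Separability is needed in (b). Let $A=0$ on a non-separable space and $\ph=1$. All essential orbits are constant. But a continuous $K$ satisfying (K) takes values in a separable subspace, and a solution starting at distance $1$ from this subspace keeps that distance. We do not know whether, for $\omega_e>-\infty$ and a rate not tending to infinity, $K$ in (b) can be chosen independent of $t$ on every separable Banach space.
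\end{remark}

\section{Hilbert spaces: Gramians and linear damping}\label{hilbert}

In this section $X$ is a separable Hilbert space. The letter $\nu$ denotes a finitely supported positive measure on $[0,\infty)$, and
\[
G_\nu=\int T(t)^*T(t)\,d\nu(t).
\]
By Weyl's criterion, $\|G_\nu\|_e$ is the largest value of $\limsup_n\langle G_\nu u_n,u_n\rangle$ over weakly null sequences in the unit ball. If $u$ is any sequence in the unit ball, we can pass to a weakly convergent subsequence and subtract its limit to get
\begin{equation}\label{mass}
\int\psi_u^2\,d\nu\le4\|G_\nu\|_e .
\end{equation}

The next proof uses the convexity of the joint essential numerical range, cf.\ \cite{LP}.

\begin{proposition}\label{gram}
A rate $\ph$ is sustainable if and only if for every $\e>0$ there is $s\ge0$ such that
\[
\int\ph^2\,d\nu\le\e\|G_\nu\|_e\qquad\text{whenever }\supp\nu\subset[s,\infty).
\]
\end{proposition}

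\begin{proof}
Necessity follows from Corollary~\ref{SE} and \eqref{mass}. Conversely, given $r>0$, take $s$ for $\e=r^2/2$ and let $I\subset[s,\infty)$ be finite. Let $W\subset\RR^I$ consist of the vectors $(\lim_n\|T(t)u_n\|^2)_{t\in I}$, where $(u_n)$ is a weakly null sequence in the unit ball for which the limits exist.

The set $W$ is convex. Indeed, given two such sequences $(u_n)$ and $(v_n)$, we can thin out the second one so that $\langle u_n,v_n\rangle\to0$ and $\langle T(t)u_n,T(t)v_n\rangle\to0$ for $t\in I$. The vectors $\sqrt\la\,u_n+\sqrt{1-\la}\,v_n$, rescaled by factors tending to $1$, then realize the convex combination with weight $\la$.

Suppose that $W$ misses the open convex set $\{w:w_t>r^{-2}\ph(t)^2\text{ for all }t\in I\}$. A separating functional is then a non-zero positive measure $\nu$ on $I$, and
\[
\|G_\nu\|_e=\sup_{w\in W}\int w\,d\nu\le r^{-2}\int\ph^2\,d\nu\le\tfrac12\|G_\nu\|_e .
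\]
This is impossible since $\int\ph^2\,d\nu>0$. So there is a weakly null sequence $u$ in the unit ball with $r\psi_u(t)=r\lim_n\|T(t)u_n\|>\ph(t)$ for $t\in I$. By \eqref{psiC}, the vector $v=ru_n$ satisfies \eqref{sust} for large $n$.
\end{proof}

To construct the damping we use quasicentral approximate units, as in Arveson \cite{Arveson}.

\begin{lemma}\label{damp}
Let $B$ generate a $C_0$-semigroup $(S(t))_{t\ge0}$ on $X$, and let $\eta,\tau>0$. There are finite-rank operators $0\le P_n\le I$, operators $0\le Z_n\le I$ tending strongly to $0$, and numbers $\e_n\to0$ such that
\[
\|e^{t(B-\eta P_n)}x\|\le\|S(t)Z_nx\|+\bigl(e^{-\eta t/2}\|S(t)\|+\e_n\bigr)\|x\|,\qquad x\in X,\ 0\le t\le\tau .
\]
\end{lemma}

\begin{proof}
Let $E_n$ be finite-rank orthogonal projections increasing to $I$, and let $\mathcal K$ be the space of compact operators on $X$. Since $S$ and $S^*$ are strongly continuous, the commutators $[E_n,S(\cdot)]$ form a bounded sequence in $C([0,\tau],\mathcal K)$. For each $t$ they tend to $0$ strongly, hence weakly in $\mathcal K$. By dominated convergence they tend to $0$ weakly in $C([0,\tau],\mathcal K)$. Mazur's theorem gives convex combinations $P_n$ of the $E_m$, $m\ge n$, with
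\[
\sup_{t\le\tau}\|[P_n,S(t)]\|\to0 .
\]
Clearly $P_n\to I$ strongly.

Below, $o(1)$ refers to the operator norm and is uniform in $t\le\tau$. For $V_n(t)=e^{-\eta tP_n}S(t)$ we have
\[
\eta\int_0^tS(t-s)P_nV_n(s)\,ds=\eta\int_0^tP_ne^{-\eta sP_n}\,ds\;S(t)+o(1)=S(t)-V_n(t)+o(1).
\]
The semigroup $e^{t(B-\eta P_n)}$ solves the same integral equation without the error term. So $e^{t(B-\eta P_n)}=V_n(t)+o(1)$ by Gronwall's inequality.

Take a continuous $f:[0,1]\to[0,1]$ with $f=1$ on $[0,\frac12]$ and $f(1)=0$, and put $Z_n=f(P_n)$. Polynomial approximation shows that $Z_n\to0$ strongly and that $[Z_n,S(t)]=o(1)$. Hence
\[
V_n(t)=e^{-\eta tP_n}S(t)Z_n+e^{-\eta tP_n}(I-Z_n)S(t)+o(1).
\]
The claim follows since $\|e^{-\eta tP_n}\|\le1$ and $\|e^{-\eta tP_n}(I-Z_n)\|\le e^{-\eta t/2}$.
\end{proof}

Note that $\|WZ_n\|\to0$ for every compact operator $W$. Consequently,
\begin{equation}\label{Zn}
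\limsup_{n\to\infty}\|WZ_n\|\le\|W\|_e\qquad\text{for every bounded operator }W .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmB}{\rm(c)}]
After rescaling $T$ and $\ph$ we may assume that $\omega_e=0$. By Corollary~\ref{SE} and Proposition~\ref{gram}, there is $\Gamma>0$ such that every half-line $[s,\infty)$ supports a measure $\nu$ with
\begin{equation}\label{nu}
\int\ph^2\,d\nu=1,\qquad\|G_\nu^{1/2}\|_e=\|G_\nu\|_e^{1/2}\le\Gamma .
\end{equation}
By Theorem~\ref{orbit} with $q=1/2$ and \eqref{mass}, such a measure has total mass at most $16\Gamma^2$.

Let $(e_i)$ be dense in $X$ and fix $\eta_1>2\omega_0(T)\ge0$. We choose inductively measures $\nu_j$, numbers $0<\eta_{j+1}\le\eta_j/2$, and operators $P_j$ and $Z_j$. Denote by $S_j$ the semigroup generated by $A-\sum_{i\le j}\eta_iP_i$, so that $S_0=T$. The induction hypothesis at step $j$ is
\[
\omega_0(S_{j-1})<\eta_j/2 .
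\]

First, take $s\ge j$ with $e^{-\eta_jt/2}\|S_{j-1}(t)\|\le1/j$ for $t\ge s$. Let $\nu_j$ be a measure on $[s,\infty)$ satisfying \eqref{nu}, and write $G_j=G_{\nu_j}$.

Second, choose $\eta_{j+1}\in(0,\eta_j/2]$ so small that
\begin{equation}\label{robust}
\|e^{t(A+L)}-e^{t(A+L')}\|\le1/j,\qquad t\in\supp\nu_j,
\end{equation}
for all operators $L,L'$ of norm at most $2\eta_1$ with $\|L-L'\|\le2\eta_{j+1}$. This is possible by the variation of constants formula.

Third, using $\omega_e=0$, choose $\tau\ge\max\supp\nu_j$ with $\|T(\tau)\|_e+4<e^{\eta_{j+1}\tau/2}$.

Finally, apply Lemma~\ref{damp} to $S_{j-1}$, $\eta_j$ and $\tau$, and let $P_j,Z_j$ be the operators obtained there for a sufficiently large index. The operators $S_{j-1}(t)-T(t)$ are compact. So, by \eqref{Zn}, we can arrange that
\begin{gather}
\|S_j(t)x\|\le\|T(t)Z_jx\|+\tfrac3j\|x\|,\qquad x\in X,\ t\in\supp\nu_j\cup\{\tau\},\label{Sj}\\
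\|G_j^{1/2}Z_j\|\le\Gamma+1,\qquad\|G_j^{1/2}Z_je_i\|\le1/j\quad(i\le j),\label{Gj}
\end{gather}
and $\|T(\tau)Z_j\|\le\|T(\tau)\|_e+1$. Then $\|S_j(\tau)\|<e^{\eta_{j+1}\tau/2}$, which gives the induction hypothesis for the next step.

The operator $K=-\sum_j\eta_jP_j$ is compact, self-adjoint and non-positive. By \eqref{robust} and \eqref{Sj}, $\|e^{t(A+K)}x\|\le\|T(t)Z_jx\|+\frac4j\|x\|$ for $t\in\supp\nu_j$. Hence
\[
\min_{t\in\supp\nu_j}\frac{\|e^{t(A+K)}x\|}{\ph(t)}
\le\Bigl(\int\|e^{t(A+K)}x\|^2\,d\nu_j(t)\Bigr)^{1/2}
\le\|G_j^{1/2}Z_jx\|+\frac{16\Gamma}{j}\|x\| .
\]
By \eqref{Gj}, the right-hand side tends to $0$ for every $x\in X$. Since $\supp\nu_j\subset[j,\infty)$, this proves \eqref{defeat}.
\end{proof}

\begin{remark}
The assumption $\omega_e>-\infty$ is needed in (c). If $A\le0$ is self-adjoint with compact resolvent, then all essential orbits vanish for $t>0$. But $A+K$ has eigenvectors for every bounded self-adjoint $K$, and their orbits eventually dominate $\ph(t)=e^{-t^2}$.
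\end{remark}

\section{Local instability for continuous time: a counterexample}\label{local}

It is shown in \cite[Section 5]{MST} that, in discrete time, the sum of a compact map and a quadratically small one can stabilize a linear system whose essential spectral radius exceeds $1$. The authors suspected that there may be no such example in continuous time. We give one, so Theorem~\ref{thmA} has no local version for perturbations of this kind.

\begin{example}
On $X=\CC\oplus\ell^2$ let $A(\zeta,y)=(0,y)$, so that $\omega_e=1$. Put
\[
K(\zeta,y)=\bigl(\|y\|^{1/4}-\zeta,\,0\bigr),\qquad G(\zeta,y)=\bigl(0,\,-\min\{2,|\zeta|^2/\|y\|\}\,y\bigr),
\]
with $G(\zeta,0)=0$. Then $K$ is compact, $K(0)=0$, $G$ is continuous, and $\|G(x)\|\le\|x\|^2$. We claim that the zero solution of $x'=Ax+K(x)+G(x)$ is stable.

The function $\rho=\|y\|$ satisfies $\rho'=\rho-\min\{2\rho,|\zeta|^2\}$, so that $|\rho'|\le\rho$. Thus $\rho$ vanishes identically or nowhere, and solutions are unique and global. Let $\|x_0\|\le\delta$. For $t\le1$ we have $\rho(t)<3\delta$. For $t\ge1$,
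\[
\re\zeta(t)\ge-\delta+\int_{t-1}^te^{s-t}\rho(s)^{1/4}\,ds\ge e^{-5/4}\rho(t)^{1/4}-\delta .
\]
If $\delta$ is small and $\rho(t)=3\delta$, this gives $|\zeta(t)|^2\ge2\rho(t)$, and hence $\rho'(t)<0$. So $\rho$ never reaches $3\delta$. It follows that $|\zeta(t)|\le\delta+(3\delta)^{1/4}$ for all $t$, which proves the claim.
\end{example}

\section{Backward damped wave equations}\label{wave}

Let $\cM$ be a compact connected Riemannian manifold without boundary, and let $0\le b\in C^\infty(\cM)$, $b\ne0$. On $X=H^1(\cM)\times L^2(\cM)$ consider
\begin{equation}\label{waveeq}
\partial_t^2u-\Delta u-b\,\partial_tu=-f(t,\cdot,u),\qquad t\ge0,
\end{equation}
which is the damped wave equation in backward time. Let $f$ satisfy the assumptions made for the examples in \cite[Section 8]{MST}. It is shown there that the nonlinearity satisfies (K), and that one can select global solutions $w=(u,\partial_tu)$ which are bounded on bounded sets of times and data. Put
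\[
b_+=\lim_{t\to\infty}\,\sup_\gamma\frac1t\int_0^tb(\gamma(s))\,ds,
\]
where $\gamma$ runs over the unit speed geodesics. By Koch and Tataru \cite{KT}, see also \cite{Nonn}, the smallest modulus of a point in the essential spectrum of the damped wave group at time $t>0$ is $e^{-tb_+/2}$. Hence the linear part of \eqref{waveeq} has $\omega_e=b_+/2$, and Theorem~\ref{thmA} gives the following.

\begin{corollary}
Let $a\ge0$ be non-increasing with limit $0$. For a prevalent set of data, the above solutions of \eqref{waveeq} satisfy $\|w(t)\|\ge a(t)e^{b_+t/2}$ for all large $t$.
\end{corollary}

In \cite[Example 8.6]{MST} the place of $b_+$ is taken by the essential infimum of the Birkhoff averages of $b$, which is the mean value of $b$ if the geodesic flow is ergodic. If $b$ is not constant and equals its maximum along some closed geodesic, then $b_+=\max b$ is strictly larger.

\section{Appendix}\label{app}

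\begin{proof}[Proof of Theorem~\ref{orbit}]
Replacing $T(t)$ by $e^{-\omega_et}T(t)$, and $C$ by the compact set $\bigcup_{t\le\tau}e^{-\omega_et}C$, we may assume that $\omega_e=0$. Let $\la$ be a point of the essential spectrum of $T(1)$ with $|\la|=1$. It is a boundary point of that set. So every closed subspace of finite codimension contains unit vectors $w$ with $\|T(1)w-\la w\|$ arbitrarily small, see \cite[Lemma 9.2]{MST}. Choosing each vector in the kernels of norming functionals of the preceding ones, we obtain unit vectors $w_n$ with
\[
\|w_n-w_m\|\ge1\quad(n\ne m),\qquad T(1)w_n-\la w_n\to0 .
\]
For compact $C$ define
\[
\beta(C)=\liminf_{n\to\infty}\,\min_{0\le s\le1}\dist(T(s)w_n,C),\qquad\beta=\inf_C\beta(C).
\]
As the $w_n$ are separated, $\liminf_n\dist(\la w_n,C^+)\ge1/2$. By \eqref{step} we get $\beta\ge1/(2M)>0$.

Choose $C_0$ with $\beta(C_0)<\beta/q$. After passing to a subsequence, which does not decrease any of the lower limits above, there are $s_n\in[0,1]$ and $c_n\in C_0$ such that $v_n=T(s_n)w_n-c_n$ has norm at most $\beta/q$.

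Let $\tau>0$ and let $C$ be compact. For $t\le\tau$ write $t+s_n=m+s$ with an integer $0\le m\le\tau+1$ and $s\in[0,1]$. Then
\[
T(t)v_n=\la^mT(s)w_n-T(t)c_n+o(1)\qquad(n\to\infty),
\]
uniformly in $t\le\tau$. Therefore $\dist(T(t)v_n,C)\ge\dist(T(s)w_n,C')-o(1)$ for the compact set
\[
C'=\{z(c+T(t)c_0):\ |z|=1,\ c\in C,\ c_0\in C_0,\ 0\le t\le\tau\}.
\]
It follows that $\liminf_n\min_{t\le\tau}\dist(T(t)v_n,C)\ge\beta$. Since $C$ is arbitrary, the vectors $u_n=qv_n/\beta$ have the required property.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{duh}]
It suffices to show that every sequence
\[
d_n=\int_0^{t_n}T(t_n-s)K(s,x_n(s))\,ds
\]
is precompact, where $t_n\le\tau$ and $x_n:[0,t_n]\to X$ is continuous and bounded by $r$. Put $f_n(s)=K(s,x_n(s))$ for $s\le t_n$, and $f_n(s)=0$ otherwise. These functions are strongly measurable and bounded in norm by $h_r$. Outside a null set they take values in a separable closed subspace $Y$. Let $E_1\subset E_2\subset\dots$ be finite-dimensional subspaces of $Y$ with dense union, and set
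\[
g_m(s)=\sup_n\dist(f_n(s),E_m)\le h_r(s).
\]
For each $s$ the set $\{f_n(s):n\in\NN\}$ is precompact. So $g_m\to0$ almost everywhere, and $\int_0^\tau g_m\to0$.

Given $\e>0$, fix $m$ with $\int_0^\tau g_m\le\e$. The compact set $\{T(t)e:t\le\tau,\ e\in E_m,\ \|e\|\le2\}$ lies within distance $\e$ of a finite-dimensional subspace $F$. A point of $E_m$ nearest to $y\in X$ has norm at most $2\|y\|$. With $M_\tau=\sup_{t\le\tau}\|T(t)\|$ we thus have
\[
\dist(T(t)y,F)\le M_\tau\dist(y,E_m)+\e\|y\|,\qquad t\le\tau .
\]
Since $\dist(\cdot,F)$ is a continuous seminorm, integration gives
\[
\dist(d_n,F)\le\e\Bigl(M_\tau+\int_0^\tau h_r\Bigr)\qquad\text{for all }n .
\]
The sequence $(d_n)$ is bounded and $\e$ is arbitrary, so $(d_n)$ is precompact.
\end{proof}

\end{document}
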